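\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\F{\mathcal F}

\begin{document}
\title{A Chernoff bound for two-point sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For random $x$ and $t$, the points $x+a_nt$ are pairwise independent, so the average of a bounded function over them obeys Chebyshev's inequality. We show that for suitable fixed integers $a_n$, for instance $a_n=2^{2^n}$, the average obeys a Chernoff bound with an absolute constant, with no regularity assumption on the function. This holds on the circle, modulo large primes, and for every pairwise independent process invariant under translations and dilations. When the $a_n$ are powers of $2$, we determine the best constant on the circle up to a bounded factor. We also obtain a sampler with exponentially small error in which each output bit is the sum of two random bits, and show that its error is nearly the smallest possible.
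\end{abstract}

\maketitle

\section{Introduction}

Let $x$ and $t$ be independent uniform points of $\T=\mathbb R/\Z$, and let $a_1,\dots,a_N$ be distinct integers. The points $x+a_nt$ are uniform and pairwise independent, and the same is true with $\T$ replaced by $\Z/p\Z$ for a large prime $p$. Hence, if $f$ has mean zero and $|f|\le 1$, then
\[ \P\Big(\frac1N\sum_{n=1}^N f(x+a_nt)\ge \epsilon\Big)\le \frac{1}{\epsilon^2N}. \]
This is the two-point sampling of Chor and Goldreich \cite{cg}. For $a_n=n$ the order $1/N$ is correct, as one sees from $f(y)=\cos 2\pi y$ with $|x|\le 1/12$ and $|t|\le 1/(12N)$, and even the central limit theorem fails \cite{janson}. Independent samples would give $e^{-\epsilon^2N/2}$. The usual ways to get an exponential bound from few random bits change the construction, using higher independence \cite{br} or walks on expander graphs \cite{aks,gillman}; see the survey \cite{goldreich}.

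The problem we solve is whether it is enough to change the integers $a_n$. For a fixed regular $f$, it has been known since Kac \cite{kac} that lacunary dilates of $f$ behave much like independent variables, even without the translation by $x$. But a sampler must work for every $f$, including one chosen after the $a_n$. Without $x$ no such bound is possible for powers of $2$, because the doubling map has almost invariant sets. With $x$, one can use two-parameter martingales. Inequalities for these, such as that of Pipher \cite{pipher}, have exponential rather than Gaussian tails, and we will see that this loss is real for $a_n=2^n$.

We know of no earlier choice of the $a_n$ that gives a Chernoff bound for all $f$, although we have also not seen the question recorded as a conjecture. For $a_n$ of the form $2^\ell$, the answer depends on how economically the exponents can be written as differences.

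\begin{definition} For a finite nonempty set $L\subset\Z$, let
\[ K(L)=\sup_{A,B}\frac{|L\cap (A-B)|}{|A|+|B|}, \]
where $A$ and $B$ range over the finite nonempty subsets of $\Z$.
\end{definition}

This is a hereditary form of a quantity studied by Erd\H{o}s and Newman \cite{en}. We always have $K(L)\ge 1/2$ and $K(-L)=K(L)$.

\begin{definition} For a finite nonempty set $L$ of nonnegative integers, let $S(L)$ be the least $S$ such that
\[ \E_{x,t\in\T}\exp\Big(\sum_{\ell\in L}f_\ell(x+2^\ell t)\Big)\le \exp\Big(S\sum_{\ell\in L}\|f_\ell\|_\infty^2\Big) \]
for all bounded measurable $f_\ell:\T\to\mathbb R$ of mean zero.
\end{definition}

Rescaling the $f_\ell$ and applying Markov's inequality gives, for $s>0$,
\begin{equation}\label{tail}
\P\Big(\sum_{\ell\in L}f_\ell(x+2^\ell t)\ge s\Big)\le \exp\Big(-\frac{s^2}{4S(L)\sum_\ell\|f_\ell\|_\infty^2}\Big).
\end{equation}

\begin{theorem}\label{circle} For every such $L$ we have $K(L)/40\le S(L)\le 200K(L)$. \end{theorem}

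For instance, $K(\{2,4,\dots,2^N\})\le 1$. So for every $N$ and every measurable $f:\T\to[-1,1]$ of mean zero,
\[ \P\Big(\frac1N\sum_{n=1}^N f(x+2^{2^n}t)\ge\epsilon\Big)\le e^{-\epsilon^2N/800}. \]
The bound carries over to the original setting of Chor and Goldreich.

\begin{theorem}\label{prime} Let $L$ be a set of $N\geq 1$ nonnegative integers and let $\epsilon>0$. For every prime $p$ that is sufficiently large in terms of $L$ and $\epsilon$, and all $f_\ell:\Z/p\Z\to[-1,1]$ of mean zero,
\[ \P_{x,t\in\Z/p\Z}\Big(\sum_{\ell\in L}f_\ell(x+2^\ell t)\ge\epsilon N\Big)\le 2\exp\Big(-\frac{\epsilon^2N}{800K(L)}\Big). \]
\end{theorem}

We deduce this from a result about all pairwise independent processes that are invariant under translations and dilations (Theorem~\ref{process}). The deduction uses compactness and does not say how large $p$ must be. If addition is done without carries, we get a fully quantitative statement.

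\begin{theorem}\label{local} Let $0<\eta\le1$, $N\ge2$ and $R=\lceil N^{2+\eta}\rceil$. There is a set $L\subseteq\{1,\dots,R\}$ of size $N$ with the following property. Let $n\ge 1$, choose $x\in\{0,1\}^n$ and $t\in\{0,1\}^{n+R}$ uniformly and independently, and define $y^\ell\in\{0,1\}^n$ by $y^\ell_k=x_k+t_{k+\ell}\bmod 2$. Then for all $f_\ell:\{0,1\}^n\to[-1,1]$ of mean zero and all $\epsilon>0$,
\[ \P\Big(\sum_{\ell\in L}f_\ell(y^\ell)\ge\epsilon N\Big)\le \exp(-\eta\epsilon^2N/10^4). \]
\end{theorem}

Thus, for fixed $\epsilon$ and any fixed $\theta<1/2$, we get error $e^{-n^\theta}$ from $3n$ random bits, with each output bit reading only two of them. We show in Section~\ref{obstructions} that the exponent $1/2$ cannot be exceeded. For comparison, Healy \cite{healy} matches the parameters of expander walks with constant-depth circuits that use unbounded parity gates, and Viola and Wigderson \cite{vw} construct expanders on which a single step has bounded locality. Expander walks use fewer random bits than our construction. Its advantages are that it is linear and that the whole sampler has locality two.

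As in the entropic proof of Chang's inequality \cite{imr}, we show that a measure of small relative entropy can bias only a few of the samples. A binary digit of $x+2^\ell t$ is, up to a carry, the sum of the $i$th digit of $x$ and the $j$th digit of $t$, where $i-j=\ell$. It can be biased only if these two digits are correlated or both are biased. The total correlation is bounded by the entropy. So are the sizes of the sets $A$ and $B$ of biased digits, and $K(L)$ limits the number of $\ell$ in $A-B$. For linear subspaces in place of measures, this resembles the leading-term argument for dimension expanders in \cite{ds}.

\section{Sets of Exponents}

Given $A$ and $B$, choose for each $\ell\in L\cap(A-B)$ one pair $(i,j)\in A\times B$ with $i-j=\ell$. These pairs are the edges of a bipartite graph on $|A|+|B|$ vertices, which we call a \emph{difference graph}.

\begin{lemma}\label{examples} If $L$ consists of powers of $2$, then $K(L)\le1$. If $L=\{0,\dots,m^2-1\}$, then $K(L)=m/2$. \end{lemma}

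\begin{proof} A cycle in a difference graph gives a vanishing alternating sum of distinct elements of $L$. This is impossible for powers of $2$, so in the first case the graph is a forest.

In the second case $|L\cap(A-B)|\le\min(m^2,|A||B|)\le m(|A|+|B|)/2$. Equality holds for $A=\{0,m,\dots,(m-1)m\}$ and $B=\{0,-1,\dots,-(m-1)\}$. \end{proof}

The next lemma is a counting argument of the kind used in \cite{en}.

\begin{lemma}\label{random} Let $0<\eta\le1$, $N\ge2$ and $R=\lceil N^{2+\eta}\rceil$. There is a set $L\subseteq\{1,\dots,R\}$ of size $N$ with $K(L)\le 11/\eta$. \end{lemma}

\begin{proof} Let $K=\lceil 10/\eta\rceil$, and choose $L$ uniformly among the subsets of size $N$. If $K(L)>K$, there are $s\le N$ and $A,B$ with $|A|+|B|\le s$ and $|L\cap(A-B)|\ge Ks$. By translating each component of a difference graph separately, we may assume that $A,B\subseteq[-sR,sR]$. Since $R\le N^3$, the number of such pairs $A,B$ is at most $(4sR+3)^s\le N^{7s}$.

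For each pair we have $|A-B|\le s^2$. So the probability that $A-B$ contains $Ks$ elements of $L$ is at most
\[ \binom{s^2}{Ks}\Big(\frac NR\Big)^{Ks}\le\Big(\frac{esN}{KR}\Big)^{Ks}\le N^{-\eta Ks}\le N^{-10s}. \]
As $\sum_{s\ge1}N^{-3s}<1$, some $L$ has $K(L)\le K$. \end{proof}

\begin{lemma}\label{weights} For all finitely supported $a,b:\Z\to[0,1]$,
\[ \sum_{\ell\in L}\min\Big(1,\sum_k a_kb_{k-\ell}\Big)\le \frac85K(L)\Big(\sum_i a_i+\sum_j b_j\Big). \]
\end{lemma}

\begin{proof} Put each $i$ in $A$ with probability $a_i$ and each $j$ in $B$ with probability $b_j$, all independently. For fixed $\ell$, the events that $k\in A$ and $k-\ell\in B$ are independent as $k$ varies. Hence
\[ \P(\ell\in A-B)=1-\prod_k(1-a_kb_{k-\ell})\ge(1-e^{-1})\min\Big(1,\sum_ka_kb_{k-\ell}\Big). \]
Now take expectations in $|L\cap(A-B)|\le K(L)(|A|+|B|)$, and use $1-e^{-1}>5/8$. \end{proof}

\section{Entropy Along Diagonals}

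Let $I$ and $J$ be finite intervals of integers. Let $\Omega=\{\pm1\}^I\times\{\pm1\}^J$, with coordinates $X_i$ for $i\in I$ and $T_j$ for $j\in J$. For $i,j\in\Z\cup\{\infty\}$, let $\F_{i,j}$ be the $\sigma$-algebra generated by the $X_{i'}$ with $i'<i$ and the $T_{j'}$ with $j'<j$.

Fix a probability measure $\mu$ on $\Omega$, and let $D$ be its relative entropy with respect to the uniform measure, using natural logarithms. Until the end of the proof of Theorem~\ref{entropy}, expectations are taken with respect to $\mu$. We will use the fact that a random sign of mean $m$ has relative entropy between $m^2/2$ and $m^2$.

\begin{definition} A \emph{reading of the diagonal $\ell$} is a pair $(W,Y)$ of functions on $\Omega$, where $Y=(Y_k)_{k_0\le k\le k_1}$ has the form
\[ Y_k=\sigma_kX_kT_{k-\ell}, \]
each $\sigma_k$ is an $\F_{k,k-\ell}$-measurable sign, and $W$ is $\F_{k_0,k_0-\ell}$-measurable. Its \emph{bias} is the total variation distance between the laws of $(W,Y)$ and $(W,U)$, where $U$ is a uniform string of signs independent of $W$.
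\end{definition}

The signs $\sigma_k$ will account for carries. The following lemma is a discrete case of a standard comparison between variation distance and predictable quadratic variation; see \cite[Chapter V]{js}.

\begin{lemma}\label{stopping} Let $(W,Y)$ be a reading of the diagonal $\ell$ with bias $\Delta$, and let $\gamma_k=\E[Y_k\mid\F_{k,k-\ell}]$. Then
\[ \Delta^2\le 3\,\E\min\Big(1,\sum_k\gamma_k^2\Big). \]
\end{lemma}

\begin{proof} Call the expectation on the right $m$. Let $\theta_k$ be the indicator of the event $\sum_{k'\le k}\gamma_{k'}^2\le1$, which is $\F_{k,k-\ell}$-measurable. Let $Y'_k=Y_k$ if $\theta_k=1$, and otherwise let $Y'_k$ be a new independent uniform sign. Then
\[ \P(Y'\ne Y)\le\P\Big(\sum_k\gamma_k^2>1\Big)\le m. \]

Given $\F_{k,k-\ell}$ and the earlier new signs, $Y'_k$ has mean $\theta_k\gamma_k$. These data determine $W$ and the earlier $Y'_{k'}$. By the chain rule and Jensen's inequality, the relative entropy of $(W,Y')$ with respect to $(W,U)$ is therefore at most $\E\sum_k\theta_k\gamma_k^2\le m$. Pinsker's inequality gives $\Delta\le m+\sqrt{m/2}$, which is at most $\sqrt{3m}$ because $m\le1$. \end{proof}

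\begin{lemma}\label{corner} There are random variables $a_i,b_j\in[0,1]$ and $\kappa_{i,j}$, for $i\in I$ and $j\in J$, such that
\[ \E[X_iT_j\mid\F_{i,j}]^2\le 2\kappa_{i,j}^2+2a_ib_j \]
and
\[ \sum_{i,j}\E\kappa_{i,j}^2\le2D,\qquad \sum_i\E a_i\le8D,\qquad \sum_j\E b_j\le8D. \]
\end{lemma}

\begin{proof} Let $\alpha_{i,j}=\E[X_i\mid\F_{i,j}]$ and $\beta_{i,j}=\E[T_j\mid\F_{i,j}]$. Then $\alpha_{i,j}$ is a martingale in $j$, and $\beta_{i,j}$ is a martingale in $i$. Apply the chain rule for relative entropy, revealing first all the $T_j$ and then the $X_i$ in increasing order. This gives
\begin{equation}\label{chain} \sum_i\E\alpha_{i,\infty}^2\le2D. \end{equation}
Let $a_i=\max_j\alpha_{i,j}^2$. Doob's maximal inequality and \eqref{chain} give $\sum_i\E a_i\le8D$. Symmetrically, $b_j=\max_i\beta_{i,j}^2$ satisfies $\sum_j\E b_j\le8D$.

Since $T_j$ is $\F_{i,j+1}$-measurable,
\[ \E[X_iT_j\mid\F_{i,j}]=\E[\alpha_{i,j+1}T_j\mid\F_{i,j}]=\alpha_{i,j}\beta_{i,j}+\kappa_{i,j}, \]
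where $\kappa_{i,j}=\E[(\alpha_{i,j+1}-\alpha_{i,j})T_j\mid\F_{i,j}]$. This proves the pointwise inequality. Finally, martingale differences are orthogonal, so
\[ \sum_j\E\kappa_{i,j}^2\le\sum_j\E(\alpha_{i,j+1}-\alpha_{i,j})^2\le\E\alpha_{i,\infty}^2. \]
Summing over $i$ and using \eqref{chain} again completes the proof. \end{proof}

\begin{theorem}\label{entropy} Let $L\subset\Z$ be finite and nonempty. For each $\ell\in L$ let $(W^\ell,Y^\ell)$ be a reading of the diagonal $\ell$, with bias $\Delta_\ell$. Then
\[ \sum_{\ell\in L}\Delta_\ell^2\le180K(L)D. \]
\end{theorem}

\begin{proof} Extend $a$, $b$ and $\kappa$ by zero. By Lemmas \ref{stopping} and \ref{corner},
\[ \frac{\Delta_\ell^2}{3}\le 2\sum_k\E\kappa_{k,k-\ell}^2+2\,\E\min\Big(1,\sum_ka_kb_{k-\ell}\Big). \]
Distinct diagonals are disjoint, so the first terms sum over $\ell$ to at most $4D\le8K(L)D$. By Lemma~\ref{weights}, applied at each point of $\Omega$, the second terms sum to at most $2\cdot\frac85K(L)\cdot16D\le52K(L)D$. \end{proof}

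We now return to the uniform measure.

\begin{proposition}\label{product} With readings as in Theorem~\ref{entropy}, let $F_\ell$ be functions with $e^{-c_\ell}\le F_\ell\le e^{c_\ell}$. Suppose that for every $w$, the average of $F_\ell(w,y)$ over all sign strings $y$ is at most $m_\ell$. Then, for the uniform measure on $\Omega$,
\[ \E\prod_{\ell\in L}F_\ell(W^\ell,Y^\ell)\le\exp\Big(180K(L)\sum_\ell c_\ell^2\Big)\prod_\ell m_\ell. \]
\end{proposition}

\begin{proof} Call the left side $Z$, and let $\mu$ have density $Z^{-1}\prod_\ell F_\ell(W^\ell,Y^\ell)$. Then $\log Z=\sum_\ell\E_\mu\log F_\ell-D$. By the definition of bias and Jensen's inequality, $\E_\mu\log F_\ell\le\log m_\ell+2c_\ell\Delta_\ell$. Put $V=180K(L)\sum_\ell c_\ell^2$. By Cauchy--Schwarz and Theorem~\ref{entropy},
\[ \log Z-\sum_\ell\log m_\ell\le2\sqrt{VD}-D\le V.\qedhere \]
\end{proof}

If $f$ has mean zero and $|f|\le c$, then $e^f$ has mean at most $\cosh c\le e^{c^2/2}$. When we take $F_\ell=e^{f_\ell}$ below, the product of the means is therefore absorbed by changing $180$ to $200$.

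\begin{proof}[Proof of Theorem~\ref{local}] Take $L$ from Lemma~\ref{random}. With $X_i=(-1)^{x_i}$ and $T_j=(-1)^{t_j}$, the string $y^\ell$ gives a reading of the diagonal $-\ell$, with $W$ constant. By Proposition~\ref{product},
\[ \E\exp\Big(\lambda\sum_\ell f_\ell(y^\ell)\Big)\le\exp(200K(L)\lambda^2N). \]
Markov's inequality with $\lambda=\epsilon/(400K(L))$ bounds the probability in question by $\exp(-\epsilon^2N/(800K(L)))$, and $K(L)\le 11/\eta$. \end{proof}

\begin{lemma}\label{cyclic} Let $L\subseteq\{0,\dots,R\}$ and $M>R$. Let $F_\ell:\Z/2^M\Z\to[e^{-c_\ell},e^{c_\ell}]$ have average at most $m_\ell$ on every residue class modulo $2^R$. Then
\[ \E_{x,t\in\Z/2^M\Z}\prod_{\ell\in L}F_\ell(x+2^\ell t)\le\exp\Big(180K(L)\sum_\ell c_\ell^2\Big)\prod_\ell m_\ell. \]
\end{lemma}

\begin{proof} Write $x=\sum_{i=0}^{M-1}x_i2^i$ and $t=\sum_{j=0}^{M-1}t_j2^j$ in binary, and put $X_i=(-1)^{x_i}$ and $T_j=(-1)^{t_j}$. For $R\le k<M$, the $k$th digit of $x+2^\ell t$ is $x_k+t_{k-\ell}$ plus a carry, modulo $2$, and the carry is $\F_{k,k-\ell}$-measurable. The residue of $x+2^\ell t$ modulo $2^R$ is $\F_{R,R-\ell}$-measurable. So this residue and the higher digits form a reading of the diagonal $\ell$, and Proposition~\ref{product} applies. \end{proof}

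\begin{proof}[Proof of the upper bound in Theorem~\ref{circle}] Suppose first that the $f_\ell$ are continuous. Apply Lemma~\ref{cyclic} to $F_\ell(y)=\exp f_\ell(y/2^M)$, and let $M\to\infty$ with $R$ fixed. The left side, and the average of $F_\ell$ on each residue class, are Riemann sums converging to the corresponding integrals. This gives the bound for continuous functions. A bounded measurable function of mean zero is an $L^1$ limit of continuous functions of mean zero and no larger supremum norm. Since each $x+2^\ell t$ is uniform, the bound passes to the limit. \end{proof}

\section{Strongly Stationary Processes}

A field of prime order has no digits compatible with addition. We get around this by passing to a limiting process and approximating its structured part by orbits whose period is a power of $2$.

\begin{definition} A process $(\xi_j)_{j\in\Z}$ with values in a compact metric space is \emph{strongly stationary} if $(\xi_{x+jt})_{j\in\Z}$ has the same law for all $x\in\Z$ and all integers $t\ge1$.
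\end{definition}

This notion is due to Furstenberg and Katznelson. We use three known results.

\begin{enumerate}
\item Almost every ergodic component of a strongly stationary process is totally ergodic, meaning that every positive power of the shift is ergodic. This goes back to Jenvey \cite{jenvey} and is part of the structure theorem of Frantzikinakis \cite{fra}.

\item Let $(X,\nu,T)$ be an ergodic system, $k\ge2$, and $F_0,\dots,F_k$ bounded functions. Then
\[ \lim_{H\to\infty}\frac1H\sum_{t=1}^H\int\prod_{j=0}^kF_j(T^{jt}x)\,d\nu(x) \]
exists. It is unchanged if each $F_j$ is replaced by its conditional expectation on a certain factor, which is an inverse limit of ergodic $(k-1)$-step nilsystems \cite{hk}.

\item An ergodic nilsystem is uniquely ergodic. It can be written as $X=G/\Gamma$, with $T$ the translation by $g\in G$, where $G$ is generated by $g$ and its identity component. For $i\ge2$ the terms $G_i$ of the lower central series are then closed and connected, and $\Gamma\cap G_i$ is cocompact in $G_i$. If $k$ is at least the step of $G$, there is a compact set $\tilde X\subseteq X^{k+1}$ that contains the diagonal and is preserved by $(h,\dots,h)$ and $(1,h,\dots,h^k)$ for every $h\in G$. It carries exactly one probability measure $\tilde\nu$ invariant under both $(g,\dots,g)$ and $(1,g,\dots,g^k)$. See \cite[Sections 4 and 5]{bhk}, which builds on \cite{ziegler}.
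\end{enumerate}

\begin{lemma}\label{periodic} In the situation of (3), suppose $X$ is connected. Then the $h\in G$ such that $h^{2^M}\in\Gamma$ for some $M$ are dense in $G$. \end{lemma}

\begin{proof} We show by induction on $i\ge2$ that the $h$ with $h^{2^M}\in G_i\Gamma$ for some $M$ are dense. This suffices, as $G_i$ is eventually trivial. For $i=2$ it holds because $G/G_2\Gamma$ is a torus.

Suppose $h^{2^M}=z\gamma$ with $z\in G_i$ and $\gamma\in\Gamma$. Since $G_i$ is central modulo $G_{i+1}$, for $w\in G_i$ we have
\[ (wh)^{2^{M+m}}\equiv w^{2^{M+m}}z^{2^m}\gamma^{2^m}\pmod{G_{i+1}}. \]
The group $G_i/G_{i+1}(\Gamma\cap G_i)$ is a torus, so each of its elements has a $2^{M+m}$th root within $O(2^{-m})$ of the identity. Taking $m$ large, we find $w$ arbitrarily close to $1$ with $(wh)^{2^{M+m}}\in G_{i+1}\Gamma$. \end{proof}

\begin{proposition}\label{ergodic} Let $(X,\nu,T)$ be totally ergodic, let $L$ be a finite nonempty set of nonnegative integers, and let $F_\ell:X\to[e^{-c_\ell},e^{c_\ell}]$ be measurable. Then
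\[ \lim_{H\to\infty}\frac1H\sum_{t=1}^H\int\prod_{\ell\in L}F_\ell(T^{2^\ell t}x)\,d\nu\le\exp\Big(180K(L)\sum_\ell c_\ell^2\Big)\prod_\ell\int F_\ell\,d\nu. \]
\end{proposition}

\begin{proof} Choose $R\ge1$ with $L\subseteq\{0,\dots,R\}$, and let $k=2^R$. Conditional expectation preserves the bounds on $F_\ell$ and its integral. Subject to those bounds, both sides are continuous in the $F_\ell$ for the $L^1$ norm. By (2), we may therefore assume that $X$ is a nilsystem as in (3) and that the $F_\ell$ are continuous. Total ergodicity implies that $X$ is connected.

Let $\Phi(x_0,\dots,x_k)=\prod_\ell F_\ell(x_{2^\ell})$. The average on the left is the integral of $\Phi$ against a probability measure on $\tilde X$. Every limit point of these measures is invariant under $(g,\dots,g)$ and $(1,g,\dots,g^k)$. So the left side equals $\int\Phi\,d\tilde\nu$.

By Lemma~\ref{periodic}, take a sequence of elements $h$ tending to $g$, each with $h^{2^M}\in\Gamma$ for some $M>R$. For uniform $x,t\in\Z/2^M\Z$, the law of $(h^{x+jt}\Gamma)_{0\le j\le k}$ is supported on $\tilde X$ and is invariant under $(h,\dots,h)$ and $(1,h,\dots,h^k)$. By uniqueness, these laws converge to $\tilde\nu$. Hence
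\[ \E_{x,t\in\Z/2^M\Z}\prod_\ell F_\ell(h^{x+2^\ell t}\Gamma)\longrightarrow\int\Phi\,d\tilde\nu. \]
Likewise, for $y$ uniform in a given residue class modulo $2^R$, the law of $h^y\Gamma$ is invariant under $h^{2^R}$. It converges to $\nu$, because translation by $g^{2^R}$ is ergodic and hence uniquely ergodic. So Lemma~\ref{cyclic} applies to the functions $y\mapsto F_\ell(h^y\Gamma)$ with $m_\ell=\int F_\ell\,d\nu+o(1)$, and the result follows in the limit. \end{proof}

\begin{theorem}\label{process} Let $(\xi_j)$ be strongly stationary and pairwise independent, and let $L$ be a finite nonempty set of nonnegative integers. For all bounded measurable real functions $f_\ell$ with $\E f_\ell(\xi_0)=0$,
\[ \E\exp\Big(\sum_{\ell\in L}f_\ell(\xi_{2^\ell})\Big)\le\exp\Big(200K(L)\sum_\ell\|f_\ell\|_\infty^2\Big). \]
\end{theorem}

\begin{proof} Let $F_\ell=e^{f_\ell}$. By pairwise independence, $H^{-1}\sum_{j=1}^HF_\ell(\xi_j)$ converges in $L^2$ to $\E F_\ell(\xi_0)$. So $F_\ell(\xi_0)$ has this same mean on almost every ergodic component. By strong stationarity, the left side of the claimed inequality equals
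\[ \frac1H\sum_{t=1}^H\E\prod_\ell F_\ell(\xi_{2^\ell t}) \]
for every $H$. Decompose into ergodic components and let $H\to\infty$, using bounded convergence. By (1), Proposition~\ref{ergodic} applies to almost every component. \end{proof}

\begin{proof}[Proof of Theorem~\ref{prime}] Suppose the bound fails for infinitely many $p$. For each, take functions $f_\ell$ that violate it and form the process
\[ \xi^{(p)}_j=(f_\ell(x+jt))_{\ell\in L}\in[-1,1]^L. \]
Its law is invariant under shifts, and under dilation by any integer prime to $p$. Its terms at $j$ and $j'$ are independent when $0<|j-j'|<p$. Along a subsequence these laws converge weakly. The limit is a strongly stationary, pairwise independent process whose coordinates have mean zero.

Put $\lambda=\epsilon/(400K(L))$. Applying Theorem~\ref{process} to $\lambda$ times the coordinate functions shows that, along the subsequence,
\[ \lim_p\ \E\exp\Big(\lambda\sum_\ell f_\ell(x+2^\ell t)\Big)\le\exp(200K(L)\lambda^2N). \]
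Markov's inequality now gives the bound of the theorem for large $p$ in the subsequence, a contradiction. \end{proof}

\begin{remark} Theorem~\ref{process} applies to $\xi_j=P(j)$, where $P$ is a polynomial of degree $d\ge1$ with independent uniform coefficients in $\T$. The constant depends neither on $d$ nor on the functions $f_\ell$. \end{remark}

\section{Obstructions}\label{obstructions}

In this section we show that the dependence on $K(L)$ is necessary, and that the error in Theorem~\ref{local} is close to the best possible. Both arguments condition on a few digits in a way that biases many samples at once.

\begin{proof}[Proof of the lower bound in Theorem~\ref{circle}] Take $A$ and $B$ with $m=|L\cap(A-B)|\ge1$, and an integer $M$ larger than all their elements. For $\ell\in L\cap(A-B)$, choose $i\in A$ and $j\in B$ with $i-j=\ell$, and set $f_\ell(y)=\cos(2\pi2^{M-i}y)$. For the other $\ell$ set $f_\ell=0$. In the first case,
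\[ f_\ell(x+2^\ell t)=\cos2\pi(2^{M-i}x+2^{M-j}t). \]

Consider the event that $2^{M-i}x$ and $2^{M-j}t$ are within $1/12$ of an integer for all $i\in A$ and $j\in B$. On this event, $\sum_\ell f_\ell(x+2^\ell t)\ge m/2$. To bound its probability, divide $\T^{|A|+|B|}$ into cubes of side $1/12$. The images of two independent copies of $(x,t)$ lie in the same cube with probability at least $12^{-|A|-|B|}$, and the difference of the two copies is uniform. So the event has at least this probability.

Comparing with \eqref{tail} gives $m/(16S(L))\le(|A|+|B|)\log12$, and $16\log12<40$. \end{proof}

In particular, by Lemma~\ref{examples}, the best constant for $a_n=2^n$ has order $\sqrt N$. Lacunarity alone does not give a Chernoff bound.

\begin{proposition}\label{locality} Let $n\ge16$, and let $y^1,\dots,y^N:\{0,1\}^M\to\{0,1\}^n$ be maps that each send the uniform measure to the uniform measure. Suppose that every output bit depends on at most two input bits. Then there are $f_i:\{0,1\}^n\to[-1,1]$ of mean zero with
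\[ \P\Big(\sum_{i=1}^Nf_i(y^i)\ge N/4\Big)\ge2^{-8M/\sqrt n}. \]
\end{proposition}

\begin{proof} Call a pair of input positions \emph{critical} for $y^i$ if setting both bits to $0$ confines $y^i$ to at most half of $\{0,1\}^n$. For each output bit of $y^i$, draw an edge joining two distinct input positions that include those on which it depends. Every edge is critical. If $\{v,w\}$ and $\{v,w'\}$ are distinct edges, then $\{w,w'\}$ is also critical, since fixing it makes two output bits functions of one input bit.

Take a maximal family of disjoint critical pairs, say $r$ of them, with union $W$. Every edge meets $W$, and every vertex of $W$ has at most one neighbor outside $W$. So $y^i$ depends on at most $4r$ input bits. As $y^i$ is uniform, $r\ge n/4$.

Now put each input position in a set $P$ independently with probability $4/\sqrt n$. The probability that $P$ contains no critical pair for $y^i$ is at most $(1-16/n)^{n/4}\le e^{-4}$. By Markov's inequality, there is a choice of $P$ with $|P|\le8M/\sqrt n$ that contains a critical pair for at least half of the $y^i$.

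Consider the event that all bits in $P$ vanish, which has probability $2^{-|P|}$. Let $f_i$ be the indicator of the set of values that $y^i$ takes on this event, minus its mean. On the event, every $f_i(y^i)$ is nonnegative and at least half of them are at least $1/2$. \end{proof}

When $M=O(n)$, Proposition~\ref{locality} shows that the error is at least $e^{-O(\sqrt n)}$ however many samples are taken, while Theorem~\ref{local} attains $e^{-n^\theta}$ for each $\theta<1/2$.

Two questions remain. Our smallest multipliers have about $N^{2+\eta}$ binary digits, and we do not know whether multipliers with $O(N)$ digits, not necessarily powers of $2$, can give a Chernoff bound. We also do not know whether Theorem~\ref{prime} holds once $\log p$ exceeds a fixed power of $\max L$ and $1/\epsilon$.

\end{document}
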